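\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\uZ}{\underline Z}
\newcommand{\uW}{\underline W}

\title{Optimal Guarantees for Online Selection over Time\\ with Non-Identical Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the prophet inequality over time problem (POT), one value arrives in each of $n$ periods, and a decision-maker may hold it for several periods, missing the values that arrive meanwhile. For IID values, Perez-Salazar and Verdugo characterized the optimal competitive ratio $\gamma_n$ and found its limit $\gamma^*\approx0.609$.

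We extend this guarantee to non-identical distributions. For every $n$ and any $n$ independent values, there is an inspection order in which the decision-maker earns at least $\gamma^*$ times the prophet value averaged over all orders. The constant is best possible. Moreover, the optimal ratio for $n$ values is $\gamma^*+(C+o(1))/\sqrt n$, with the same explicit constant $C>0$ for general and for IID instances. The constant $\gamma^*$ is not attainable if the decision-maker must follow a random order, or if the prophet also chooses its order. In random order, a single threshold still guarantees $(1+e^{-2})/2$.
\end{abstract}

\section{Introduction}

A prophet inequality compares an online decision-maker, who knows only the distributions of a sequence of values, with a prophet who knows the realizations. In the \emph{prophet inequality over time} problem (POT) of Abels, Pitschmann and Schmand~\cite{APS}, the decision-maker sees a value and commits to it for a number of periods of her choice. She is paid that value in each of those periods, and she cannot use the values that arrive in the meantime. The prophet earns, in every period, the largest value that has arrived so far.

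For IID values, Perez-Salazar and Verdugo~\cite{PV} determined the optimal ratio $\gamma_n$ through a convex program. Passing to the limit in its optimality conditions, they obtained a differential equation for $\gamma^*=\lim_n\gamma_n\approx0.6094$. They also showed that the optimal single-threshold guarantee is $(1+e^{-2})/2\approx0.567$. Both results need identical distributions. Without that assumption, the best guarantee we know of is $1/2$, due to Cristi and Oren~\cite{CO}.

\subsection{Our Contribution and Results}

With non-identical distributions the order of arrival matters, both to the decision-maker and to the prophet. Our benchmark is the prophet value averaged over all orders. It is the only benchmark that depends just on the multiset of realized values, as the maximum does in the classic problem, and agrees with the usual benchmark on IID instances (Section~\ref{sec:prelim}).

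\medskip\noindent{\bf The IID constant for arbitrary distributions.}
Let $\Gamma_n$ be the optimal ratio over all instances with $n$ independent values when the decision-maker chooses the order in advance. IID instances are a special case, so $\Gamma_n\le\gamma_n$. Our main result, Theorem~\ref{thm:main}, states that
\[
\Gamma_n\ge\gamma^*\ \text{ for every }n,\qquad\text{and both $\Gamma_n$ and $\gamma_n$ equal }\ \gamma^*+\frac{C+o(1)}{\sqrt n}.
\]
The constant $C$ is defined in~\eqref{eq:C}. Thus non-identical distributions cost nothing in the first two terms of the expansion.

The algorithm gives each item a random arrival time. The difficulty is that the reward for committing to an item depends on how many items are still to come, so the arrival laws interact. We control this interaction by two aggregate quantities that obey a comparison principle.

\medskip\noindent{\bf Other arrival orders.}
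One would like to keep $\gamma^*$ while treating both sides alike, by making both orders random or by letting both sides choose. Theorem~\ref{thm:sep} shows that both statements are false. On the positive side, Theorem~\ref{thm:single} extends the single-threshold guarantee of~\cite{PV} to non-identical values in random order. We do not determine the optimal constants of these two variants. Table~\ref{tab} summarizes the results.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Values & Order (algorithm / prophet) & Previous work & This paper\\
\hline\hline
IID & irrelevant & $\gamma_n\to\gamma^*$ \cite{PV} & $\gamma_n=\gamma^*+(C+o(1))/\sqrt n$\\
independent & chosen / random & $\ge1/2$ \cite{CO} & exactly $\gamma^*$; same expansion\\
independent & random / random & -- & in $[(1+e^{-2})/2,\ \gamma^*)$\\
independent & chosen / chosen & $\ge1/2$ \cite{CO} & $<\gamma^*$\\
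\hline
\end{tabular}
\caption{Worst-case competitive ratios for POT.}\label{tab}
\end{table}

\subsection{Related Work}

For IID values in POT, Abels et al.~\cite{APS} proved an asymptotic guarantee of $0.598$ and an upper bound of $(\sqrt5-1)/2$. We follow~\cite{PV} in comparing the algorithm with the prophet one quantile at a time.

In the classic problem the IID constant is about $0.745$~\cite{HK,Kertz,CFHOV}. Our IID hard instance has the same form as the classic ones~\cite{Kertz,LPPSS}: a tail given by a differential equation, plus a rare large value. In random order, the classic ratio is strictly below the IID constant~\cite{CSZ}, and a single threshold attains $1-1/e$~\cite{EHKS}.

For classic order selection, Peng and Tang~\cite{PT22} introduced independent arrival times with a falling threshold, tuned so that each item receives a fixed fraction of its contribution to the prophet; see also~\cite{BC}. Our algorithm adapts their design. Recently Li~\cite{Li}, Peng and Tang~\cite{PT26} and Singhal~\cite{Singhal} proved that classic order selection attains the IID constant, and the rate of convergence there is $\Theta(1/n)$~\cite{Li}. In those results the reward does not depend on the position of the selected item, and we do not use them.

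\section{Preliminaries}\label{sec:prelim}

An instance $\bF$ consists of $n$ independent non-negative items $X_1,\dots,X_n$ with known distributions and finite means, not all zero. One item arrives per period. If the decision-maker is free, she sees its value and commits to it for at least one and at most all of the remaining periods. For an order $\pi$, the prophet value is $E_\pi(\bF)=\sum_{k=1}^n\EE[\max_{j\le k}X_{\pi(j)}]$. Our benchmark $E(\bF)$ is the average of $E_\pi(\bF)$ over all $\pi$. It is the expectation of a symmetric function of the values. No other symmetric function has the same expectation on all IID instances, as one sees by taking finitely supported distributions and comparing coefficients in their probabilities.

Let $G(\bF)$ be the optimal expected reward when the decision-maker fixes the order before seeing any value. Randomization does not increase it. Let $G^{\rm ro}(\bF)$ be her optimal reward when the order is uniformly random and the identity of each item is revealed on arrival. Define $\Gamma_n=\inf_\bF G(\bF)/E(\bF)$, and let $\gamma_n$ be the same infimum over IID instances. All ratios equal $1$ for $n=1$, so we assume $n\ge2$.

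\paragraph{The constants.}
Let $m(u)=\int_0^1e^{-ut}\dd t$ and $h(u)=-m'(u)=\int_0^1te^{-ut}\dd t$. For $y\in[0,1/2]$ put
\[
D(y)=\inf_{u\ge0}\{uy+m(u)\}.
\]
This function is concave and increasing, with $D(0)=0$ and $D(1/2)=1$. At $y=h(u)$ we have $D'(y)=u$ and $D(y)=2m(u)-e^{-u}$. On $[0,1/2]$, with $P=z+D$, consider the system
\begin{align}
z'&=1/w,& w'&=1/P,& z(0)&=0,& w(1/2)&=1,\label{eq:sys}\\
\theta'&=\omega/P^2,&\omega'&=\theta/w^2,&\theta(0)&=1,&\omega(0)&=0.\label{eq:adj}
\end{align}
We set
\begin{equation}\label{eq:C}
w_0=w(0),\quad \eps=z(1/2),\quad\bar\theta=\theta(1/2),\quad
\gamma^*=\frac1{1+\eps},\quad C=\frac{2(\gamma^*)^2\sqrt\eps}{\bar\theta}.
\end{equation}
Theorem~\ref{thm:main} shows that this $\gamma^*$ is $\lim_n\gamma_n$, the constant evaluated numerically in~\cite{PV}. A rough numerical integration gives $w_0\approx0.4$ and $C\approx0.49$. The proofs use none of these decimal values. They use the following proposition, proved in Appendix~\ref{app}.

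\begin{proposition}\label{prop:sys}
We have $2\sqrt y-y\le2\sqrt{y(1-y)}\le D(y)\le2\sqrt y$. System~\eqref{eq:sys}--\eqref{eq:adj} has a unique continuous solution with $w>0$. It satisfies $z\ge y$, $P\ge2\sqrt y$, $\theta\ge1$ and $0\le\omega=O(y)$. Moreover, $w_0>3/8$ and $\eps(1+\eps)\ge1$, so $\eps>1/2$ and $\gamma^*<0.6181$.
\end{proposition}

\paragraph{Levels.}
The vectors $(\Pr(X_i>x))_{i}$, for $x\ge0$, form a chain in $[0,1]^n$. Filling its gaps with segments gives a coordinatewise non-decreasing Lipschitz path $p(s)$, $s\in[0,n]$, with $\sum_ip_i(s)=s$. Dots denote derivatives in $s$, and differential relations hold almost everywhere. Let $U_i$ be the uniformly distributed upper quantile of $X_i$, with atoms split at random. Call item $i$ \emph{$s$-high} if $U_i<p_i(s)$. For each $x$ there is an $s$ such that, almost surely, the items above $x$ are exactly the $s$-high ones.

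Let $N$ be the number of $s$-high items, and let $N_i$ count those other than $i$. Suppressing $s$, write
\[
Q(t)=\prod_j(1-tp_j)=\EE[(1-t)^N],\qquad\phi=\int_0^1tQ(t)\dd t,\qquad\Delta=2\int_0^1Q(t)\dd t-Q(1).
\]
Define $Q_i,\phi_i,\Delta_i$ in the same way with item $i$ omitted. Integration by parts gives $\Delta=\int_0^1(Q-tQ')=\int_0^1Q+\sum_ip_i\phi_i$. Since $\partial_{p_i}\int_0^1Q=-\phi_i$, it follows that
\begin{equation}\label{eq:Delta}
\dot\Delta=\sum_ip_i\dot\phi_i\le0 .
\end{equation}

In a random order, the first of $N$ given items has mean position $(n+1)/(N+1)$. So the expected number of periods in which the prophet holds an $s$-high item is
\begin{equation}\label{eq:g}
g(s)=(n+1)\,\EE\Big[\frac N{N+1}\Big]=(n+1)\Big(1-\int_0^1Q\Big)=(n+1)\sum_i\int_0^s\phi_i\dot p_i .
\end{equation}
Let $\alg(s)$ be the same quantity for an algorithm. If $\alg(s)\ge\gamma g(s)$ for all $s$, then integrating over $x$ shows that the algorithm earns at least $\gamma E(\bF)$.

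The next proposition, also proved in Appendix~\ref{app}, compares $N$ with a Poisson variable. It applies to each $Q_i$ as well.

\begin{proposition}\label{prop:cross}
{\rm(i)} If $\int_0^1Q=m(u)$, then $\phi\le h(u)$. {\rm(ii)} We always have $\Delta\ge D(\phi)$.
\end{proposition}

\section{Guarantees for a Single Threshold}\label{sec:single}

We start with a simple algorithm. It also settles the main theorem for short horizons.

\begin{theorem}\label{thm:single}
For every instance in uniformly random order, a single threshold with randomized tie-breaking earns at least $\frac12(1+e^{-2})E(\bF)$. If $n\le72$, a single threshold earns at least $0.6181\,E(\bF)$.
\end{theorem}

By~\cite[Theorem 1]{PV}, the first constant is optimal for single thresholds even on IID instances.

\begin{proof}
Fix $u\in(0,2]$ and write $m=m(u)>1/3$. The integral $\int_0^1Q$ decreases from $1$ to $1/(n+1)$ along the path, so it equals $m$ at some $s$. As $Q(t)\le e^{-st}$, we have $s\le u$. The algorithm holds the first $s$-high item until the end, and holds each earlier item for one period. Below, $N_i$, $Q_i$ and $Q$ refer to this $s$.

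Let $\sigma\le s$, and condition on $i$ being $\sigma$-high and on $N_i$. Then $i$ is the first $s$-high item with probability $1/(N_i+1)$. In that case it is held for $(n+1)(N_i+1)/(N_i+2)$ periods on average. By Proposition~\ref{prop:cross}(i),
\[
\EE\Big[\frac1{N_i+2}\Big]=\int_0^1(1-t)Q_i\ge\int_0^1(1-t)Q\ge m-h(u)=\frac{1-m}u .
\]
Since $g(\sigma)\le(n+1)\sigma/2$, we obtain
\begin{equation}\label{eq:low}
\alg(\sigma)\ge\frac{2(1-m)}u\,g(\sigma)\qquad(\sigma\le s).
\end{equation}
An item $i$ that is not $s$-high is reached with probability $\EE[1/(N_i+1)]=\int_0^1Q_i\ge m$. Hence
\begin{equation}\label{eq:high}
\alg(\sigma)\ge(n+1)(1-m)+m(\sigma-s)\qquad(\sigma\ge s).
\end{equation}
For $u=2$ we have $1-m=(1+e^{-2})/2$. As $g\le n+1$, the first claim follows.

For the second claim take $u=1.65$, so that $0.4896<m<0.4897$, and let $\gamma=0.6181$. The factor in~\eqref{eq:low} exceeds $\gamma$. Jensen's inequality gives $g(\sigma)\le(n+1)\sigma/(\sigma+1)$. So for $\sigma\ge s$, by~\eqref{eq:high} and the AM--GM inequality,
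\begin{align*}
\alg(\sigma)-\gamma g(\sigma)&\ge m(\sigma+1)+\frac{\gamma(n+1)}{\sigma+1}-(\gamma+m-1)(n+1)-m(1+u)\\
&\ge1.1\sqrt{n+1}-0.108(n+1)-1.3 .
\end{align*}
The last expression is concave in $n$, and it exceeds $0.2$ at $n=2$ and at $n=72$.
\end{proof}

\section{Optimal Guarantees via Order Selection}\label{sec:main}

We now state our main result.

\begin{theorem}\label{thm:main}
For every $n$ and every instance, $G(\bF)\ge\gamma^*E(\bF)$. Moreover,
\[
\lim_{n\to\infty}\sqrt n\,(\Gamma_n-\gamma^*)=\lim_{n\to\infty}\sqrt n\,(\gamma_n-\gamma^*)=C .
\]
In particular, $\inf_n\Gamma_n=\inf_n\gamma_n=\gamma^*$.
\end{theorem}

This section proves the lower bounds, and Section~\ref{sec:iid} proves the matching upper bound on $\gamma_n$. By Theorem~\ref{thm:single} and Proposition~\ref{prop:sys}, we may assume $n\ge73$.

\subsection{The Algorithm}

Fix a target ratio $\gamma\in(0,1)$. Each item independently draws a time $\tau_i\in[0,n]\cup\{\infty\}$ with $\Pr(\tau_i>s)=a_i(s)$, and the items are ordered by their times. Item $i$ \emph{triggers} if $\tau_i<\infty$ and $i$ is $\tau_i$-high. The algorithm holds the first item that triggers until the end, and holds each earlier item for one period. Put
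\[
S_i(s)=1+\int_0^sp_i\dot a_i,\quad S=\prod_iS_i,\quad\rho_i=\frac{a_i}{S_i}\le1,\quad v_i=\sum_{j\ne i}\rho_j,\quad e_i(s)=\int_0^s\frac S{S_i}(-\dot a_i).
\]
Here $S_i(s)$ is the probability that $i$ has not triggered by time $s$. Given $\tau_i=s$, item $i$ is reached with probability $S/S_i$, and then $v_i$ periods follow it on average. Finally, $e_i(s)$ is the probability that $i$ is reached by time $s$.

Initially $a_i=1$ and every item is \emph{active}. While $i$ is active, we set
\begin{equation}\label{eq:design}
\frac S{S_i}\,v_i\,\dot a_i=\gamma(n+1)\dot\phi_i .
\end{equation}
Item $i$ \emph{retires} at the first time $s_i$ at which $e_i=\gamma(n+1)\phi_i$, and $a_i$ is constant afterwards. We follow the construction through the aggregates
\[
\kappa=\frac{n+1}{n-1},\quad W=\frac{\sum_i\rho_i-1}{n-1},\quad Y=\frac{SW}{\gamma\kappa},\quad Z=Y-\Delta,\quad y=\frac1{n-1}\sum_i\Big(\phi_i-\frac1{2n}\Big)^+ .
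\]
At $s=0$ we have $W=1$, $Z=1/(\gamma\kappa)-1$ and $y=1/2$.

Note that $S_i\ge a_i$ and $v_i\ge(n-1)W$. So, while $W$ and all $a_i$ are positive, \eqref{eq:design} defines a locally Lipschitz system whose active set changes at most $n$ times. Let $[0,s^\dagger)$ be the maximal interval on which they are positive and some item is active.

\begin{lemma}\label{lem:dyn}
The following hold on $[0,s^\dagger)$.
\begin{enumerate}
\item[\rm(i)] If $i$ is active, then $\phi_i>\int_0^s(-\dot\phi_i)/v_i$ and $\phi_i>1/(2n)$.
\item[\rm(ii)] $\phi-1/(2n)\le y\le\phi\le\phi_i$ for all $i$. In particular, $\Delta\ge D(y)$.
\item[\rm(iii)] If $1/(2n)\le b\le\phi_i$ for some $i$, then $\Delta\ge D(b)-2b$. In particular, $\Delta\ge(\sqrt{2n-1}-1)/n$.
\item[\rm(iv)] For active $i$ we have $0\ge\dot\rho_i\ge(1-p_i\rho_i)\dot\phi_i/Y$. Moreover,
\begin{equation}\label{eq:super}
\dot Z\ge\frac{\dot y}W,\qquad 0\ge\dot W\ge\frac{\dot y}{Z+\Delta}.
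\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first inequality restates $e_i<\gamma(n+1)\phi_i$. As $v_i\le n-1$, it gives $(n-1)\phi_i>1/2-\phi_i$.

(ii) Since $Q_i\ge Q$, we have $\phi_i\ge\phi$, which gives the lower bound on $y$. Next, $\sum_i(Q_i-Q)=-tQ'\le1-Q$, because $Q$ is convex. Multiplying by $t$ and integrating,
\[
\sum_i(\phi_i-\phi)\le\min\{2\phi,\ 1/2-\phi\}.
\]
If $\phi\ge1/(2n)$, then $(n-1)y=\sum_i\phi_i-1/2\le(n-1)\phi$. Otherwise $(n-1)y\le\sum_i(\phi_i-\phi)\le2\phi$. Proposition~\ref{prop:cross}(ii) now gives $\Delta\ge D(y)$.

(iii) Since $\phi_i(n)=1/(n(n+1))$, we have $\phi_i=b$ at some point $s'\ge s$ of the path. There $\Delta\ge\Delta_i-2\phi_i\ge D(b)-2b$, and $\Delta$ is non-increasing. The last claim is the case $b=1/(2n)$.

(iv) For active $i$, differentiation gives $\dot\rho_i=(1-p_i\rho_i)\gamma(n+1)\dot\phi_i/(Sv_i)$. Using $v_i\ge(n-1)W$ gives the bound on $\dot\rho_i$. Summing it and using (i) gives the bound on $\dot W$. Likewise, by~\eqref{eq:Delta},
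\[
\dot S=\gamma(n+1)\sum_{i\text{ active}}\frac{p_i\dot\phi_i}{v_i}\ge\frac{\gamma\kappa\dot\Delta}W .
\]
Hence $\dot Z\ge S\dot W/(\gamma\kappa)\ge\dot y/W$.
\end{proof}

\begin{lemma}\label{lem:value}
If $W$, $Y$ and all $\rho_i$ are bounded away from zero on $[0,s^\dagger)$, then $G(\bF)\ge\gamma E(\bF)$.
\end{lemma}

\begin{proof}
Each $a_i\ge\rho_iS\ge\gamma\rho_iY$ is bounded away from zero. By Lemma~\ref{lem:dyn}(i), $s^\dagger<n$. So all items have retired at $s^\dagger$, and the $a_i$ define probability distributions.

Fix $\sigma$, and count the arrival period of item $i$ separately from the later periods. The expected number of periods in which $i$ is held and is $\sigma$-high is at least
\begin{align*}
p_i(\sigma)e_i(s_i)+\int_0^{s_i}p_i(s\wedge\sigma)\frac S{S_i}v_i(-\dot a_i)\dd s
&=\gamma(n+1)\Big[p_i(\sigma)\phi_i(s_i)-\int_0^{s_i}p_i(s\wedge\sigma)\dot\phi_i\dd s\Big]\\
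&=\gamma(n+1)\int_0^\sigma\phi_i(s\wedge s_i)\,\dot p_i(s)\dd s .
\end{align*}
Since $\phi_i$ is non-increasing, summing over $i$ and using~\eqref{eq:g} gives $\alg(\sigma)\ge\gamma g(\sigma)$.
\end{proof}

The next lemma reduces the $n$ conditions on the $\rho_i$ to conditions on the aggregates.

\begin{lemma}\label{lem:load}
Let $0<\eta\le1/12$, and suppose that $Z\ge\phi-\eta$ on $[0,s^\dagger)$. Suppose also that either $\eta^2\le1/(2n)$, or $Y\ge25\eta^2$ on $[0,s^\dagger)$. Then $\rho_i\ge1/10$ on $[0,s^\dagger)$ for all $i$.
\end{lemma}

\begin{proof}
We have $\Delta+\phi=\EE[\chi(N)]$, where $\chi(0)=3/2$ and $\chi(k)=\frac{2k+5}{(k+1)(k+2)}$ for $k\ge1$. Direct calculation gives, for all $k\ge0$,
\[
\chi(k+1)\ge\tfrac9{14}\chi(k),\qquad\chi(k+1)\ge\chi(k)-\frac{5/2}{(k+1)(k+2)} .
\]
Let $r=\sqrt{\phi_i}$, and note that $r^2=\EE[1/((N_i+1)(N_i+2))]$. By Propositions~\ref{prop:sys} and~\ref{prop:cross}, $\EE[\chi(N_i)]\ge D(\phi_i)+\phi_i\ge2r$. Suppose $r\ge\eta$. Then
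\[
\EE[\chi(N_i+1)]\ge\max\{\tfrac97r,\ 2r-\tfrac52r^2\}\ge r+\eta/2,
\]
where we use the first term if $r\ge1/5$ and the second otherwise. Conditioning on whether $i$ is high,
\[
Y\ge\EE[\chi(N)]-\eta\ge(1-p_i/2)(2r-\eta).
\]
Put $x=1-\rho_i$. Then $1-p_i\rho_i\le\max\{1,2x\}(1-p_i/2)$. So Lemma~\ref{lem:dyn}(iv) gives $\dot x/\max\{1,2x\}\le-\dot\phi_i/(2r-\eta)$ while $r\ge\eta$. The integral of the right side over this range is at most
\[
\int_\eta^{1/\sqrt2}\frac{2r\dd r}{2r-\eta}\le\frac1{\sqrt2}+\frac\eta2\ln\frac{\sqrt2}{e^2\eta}\le\frac{1+e^{-3}}{\sqrt2}<0.75,
\]
using $\ln b\le b/e$. If $i$ is still active when $r<\eta$, we are in the case $Y\ge25\eta^2$, and $x$ grows by at most a further $0.04$. As $\int_0^{0.9}\mathrm dx/\max\{1,2x\}=(1+\ln1.8)/2>0.79$, we conclude that $x\le0.9$.
\end{proof}

\subsection{The Guarantee for Every Horizon}

Inequalities~\eqref{eq:super} obey a comparison principle. Let $\uZ,\uW$ be absolutely continuous on a compact subinterval of $[0,s^\dagger)$, with $\uW>0$, $\uZ+\Delta>0$ and
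\begin{equation}\label{eq:sub}
\dot\uZ\le\dot y/\uW,\qquad\dot\uW\le\dot y/(\uZ+\Delta).
\end{equation}
If $\uZ\le Z$ and $\uW\le W$ at the left endpoint, then both inequalities hold throughout. Indeed, $\dot y$ is bounded and non-positive, so the derivative of $(\uZ-Z)^++(\uW-W)^+$ is at most a constant times this sum, and Gr\"onwall's inequality applies.

\begin{proof}[Proof that $G(\bF)\ge\gamma^*E(\bF)$]
Take $\gamma=\gamma^*$. We use one pair $(\uZ,\uW)$ while $y>1/(n+1)$, and another afterwards.

In the first phase, put $\tilde y=\kappa(y-\frac1{n+1})\in(0,1/2]$ and
\[
\uZ=\frac{1+z(\tilde y)}\kappa-1,\qquad\uW=w(\tilde y).
\]
These agree with $Z$ and $W$ at $s=0$. Since $y=\tilde y/\kappa+(1-1/\kappa)/2$, concavity gives $\Delta\ge D(y)\ge D(\tilde y)/\kappa+1-1/\kappa$. Thus $\uZ+\Delta\ge P(\tilde y)/\kappa$, and~\eqref{eq:sub} follows from~\eqref{eq:sys}. Using $z(\tilde y)\ge\tilde y$, we get
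\[
W\ge3/8,\qquad Z\ge y-3/(n+1)\ge-2/n
\]
throughout this phase, and by continuity at its end. Lemma~\ref{lem:dyn}(iii) and $n\ge73$ give $\Delta>11/n$ at all times, so $Y\ge9/n$ in this phase.

In the second phase, put
\[
\xi=\Big(1-\frac{16n}{27}\Big(\frac1{n+1}-y\Big)\Big)^{1/2}\ge\sqrt{\frac{11}{27}}>0.63,\qquad\uZ=\frac{9\xi-11}n,\qquad\uW=\frac{3\xi}8 .
\]
This pair starts at $(-2/n,3/8)$. It satisfies $\dot\uZ=\dot y/\uW$ and $\dot\uW=\dot y/(\uZ+11/n)$, and hence~\eqref{eq:sub}. So $W\ge3\xi/8$ and $Y\ge9\xi/n$. Since $\uW\le1$, the quantity $\uZ-y$ is increasing in $y$, and therefore $Z-y\ge(9\cdot0.63-11)/n>-5.5/n$.

By Lemma~\ref{lem:dyn}(ii), in both phases $Z\ge\phi-6/n\ge\phi-1/\sqrt{2n}$. Lemma~\ref{lem:load} with $\eta=1/\sqrt{2n}$ and Lemma~\ref{lem:value} complete the proof.
\end{proof}

\subsection{The Second-Order Term}

\begin{proof}[Proof that $\liminf_n\sqrt n(\Gamma_n-\gamma^*)\ge C$]
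Fix $0<c<C$ and take $\gamma=\gamma^*+c/\sqrt n$. Choose $k$ with $\bar\theta c/(\gamma^*)^2<k<2\sqrt\eps$. All estimates below are for large $n$ and are uniform in the instance. The functions $z,w,P,\theta,\omega$ are evaluated at $y(s)$. Let
\[
\alpha=(z-Z)^+,\qquad\beta=(w-W)^+ ,
\]
so that $\alpha(0)=c/((\gamma^*)^2\sqrt n)+O(1/n)$ and $\beta(0)=0$. We work on the maximal initial part of $[0,s^\dagger)$ on which $\alpha\le k/\sqrt n$ and $\beta\le1/8$. There $W\ge1/4$, $Z\ge-k/\sqrt n$ and $Y\ge P-\alpha$.

We first show that $Y\ge c_0/\sqrt n$ for a constant $c_0>0$. If $Z\ge0$, this follows from Lemma~\ref{lem:dyn}(iii). If $Z(s)<0$, then~\eqref{eq:super} gives $\int_0^s(-\dot y)/W\ge Z(0)=\eps-o(1)$. Let $i$ be active at $s$. We have $y\le\phi_i$, with equality at $0$, and $1/W$ is non-decreasing. So integration by parts gives $\int_0^s(\dot y-\dot\phi_i)/W\ge-4\phi_i(s)$. Also $v_i\le(n-1)W+1\le(n+3)W$. By Lemma~\ref{lem:dyn}(i),
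\[
(n+3)\phi_i(s)\ge\int_0^s\frac{-\dot\phi_i}W\ge\eps-o(1)-4\phi_i(s).
\]
Thus $\phi_i(s)\ge(\eps-o(1))/n$, and Lemma~\ref{lem:dyn}(iii) gives $\Delta\ge(2\sqrt\eps-o(1))/\sqrt n$. Since $k<2\sqrt\eps$, the claim follows. Together with $Y\ge2\sqrt y-k/\sqrt n$, it yields
\begin{equation}\label{eq:Y}
Y\ge c_1(\sqrt y+1/\sqrt n)
\end{equation}
for a constant $c_1>0$.

By~\eqref{eq:sys} and~\eqref{eq:super}, we have $\dot\alpha\le|\dot y|\beta/(wW)$ and $\dot\beta\le|\dot y|\alpha/(PY)$. The second inequality and~\eqref{eq:Y} give $\beta=O(\ln n/\sqrt n)$. By~\eqref{eq:adj}, the linear terms cancel in the following derivative:
\[
\frac{\mathrm d}{\mathrm ds}(\theta\alpha+\omega\beta)\le|\dot y|\Big[\frac{\theta\beta}{wW}-\frac{\theta\beta}{w^2}+\frac{\omega\alpha}{PY}-\frac{\omega\alpha}{P^2}\Big]\le|\dot y|\Big[\frac{\theta\beta^2}{w^2W}+\frac{\omega\alpha^2}{P^2Y}\Big].
\]
As $\omega/P^2$ is bounded and $Y\ge c_1\sqrt y$, the right side has integral $O(\ln^2n/n)$. Hence $\alpha\le\bar\theta\alpha(0)+O(\ln^2n/n)$. Both bounds defining our interval therefore hold strictly, and the interval is all of $[0,s^\dagger)$.

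Finally, $Z\ge y-k/\sqrt n\ge\phi-\eta$ with $\eta=(k+1)/\sqrt n$, and $Y\ge25\eta^2$ by~\eqref{eq:Y}. Lemmas~\ref{lem:load} and~\ref{lem:value} give $\Gamma_n\ge\gamma$.
\end{proof}

\section{Tightness and Other Arrival Orders}\label{sec:hard}

We construct an IID instance that completes the proof of Theorem~\ref{thm:main}. Two perturbations of it, each with a single exceptional item, give the following result.

\begin{theorem}\label{thm:sep}
{\rm(i)} There is an instance with $G(\bF)<\gamma^*\max_\pi E_\pi(\bF)$. {\rm(ii)} There is an instance with $G^{\rm ro}(\bF)<\gamma^*E(\bF)$.
\end{theorem}

\subsection{The IID Hard Instance}\label{sec:iid}

We use $t=w(y)\in[w_0,1]$ as the variable. It represents the fraction of periods remaining. Regard $y$, $P$, $\omega$ and $u=D'(y)$ as functions of $t$, so that $\mathrm dy/\mathrm dt=P$ and $\mathrm dP/\mathrm dt=(u+1/t)P$. Then
\begin{equation}\label{eq:Sigma}
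\Sigma(t):=\exp\Big(-\int_t^1u\Big)=\frac{\gamma^*P}t,\qquad\Sigma(w_0)=0,\qquad\int_{w_0}^1\Sigma=\gamma^*\eps .
\end{equation}
Since $y=h(u)$, the first identity is the differential equation of~\cite{PV}, with $u=\infty$ on $[0,w_0]$.

Let $f(t)=\theta(y)$ for $t\ge w_0$, so that $f'=\omega/P$, and let $f=1$ on $[0,w_0]$. Define a non-increasing function $\lambda$ by $\lambda=\infty$ on $[0,1]$, $\lambda(f(t))=u(t)$ for $t>w_0$, and $\lambda=0$ on $[\bar\theta,\infty)$. Write $r=t-w_0$ and $a=1/(2w_0^2)$. As $y\to0$ we have $P\sim2\sqrt y$, $r\sim\sqrt y$, $\omega\sim y/w_0^2$ and $y\sim u^{-2}$. Hence, as $r\to0$,
\begin{equation}\label{eq:asym}
P\sim2r,\quad f'\sim ar,\quad u\sim\frac1r,\quad m''(u)\sim2r^3,\quad|\lambda'(f)|=\frac P{m''(u)f'}\sim\frac1{ar^3}.
\end{equation}
By continuity these hold up to constant factors on all of $(w_0,1)$, except that for $u$ we only have $u=O(1/r)$.

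Put $J=f'(1)+\bar\theta$ and $I(x)=J+\int_x^\infty\lambda$ for $x\ge1$. By~\eqref{eq:adj}, the derivative of $f'+f/t$ is $-uf'$, which is bounded. So $I(f)=f'+f/t$ on $[w_0,1]$, and $I(1)=1/w_0$. Consequently, on $(0,1]$,
\begin{equation}\label{eq:f}
f'=(I(f)-f/t)^+,\qquad\text{and }(tf)'=\max\{1,tI(f)\}\text{ is Lipschitz.}
\end{equation}
In the variable $y$ we have $m(u)=D-uy$, $I(\theta)=P\theta'+\theta z'$ and $\frac{\mathrm d}{\mathrm dy}I(\theta)=-u\theta'$. Integrating by parts, $\int_1^{\bar\theta}m(\lambda)=\int_0^{1/2}(D-uy)\theta'\dd y=J/2-\int_0^{1/2}(z\theta)'\dd y$. Therefore
\begin{equation}\label{eq:prophet}
J/2+\int_0^{\bar\theta}(1-m(\lambda(x)))\dd x=\bar\theta/\gamma^* .
\end{equation}

For large $n$, let $L=\sqrt{n/\eps}$ and let $X$ have tail
\begin{equation}\label{eq:X}
\Pr(X>x)=\min\{\lambda(x),L\}/n+n^{-3}\,\mathbf 1[x<Jn^2].
\end{equation}
Then $n\EE[X]\le L+I(1)$, and $n\EE[(X-x)^+]\le I(x)$ for $x\ge1$. The exceptional item $X_0$ will have tail $\delta q(x)$, where $\delta$ is small and $q$ is bounded, non-increasing and zero on $[\bar\theta,\infty)$. We write $K(x)=\int_x^\infty q$.

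\begin{lemma}\label{lem:dp}
{\rm(i)} For $n$ copies of $X$, we have $G\le n\bar\theta+(\gamma^*+o(1))\sqrt{\eps n}$.

{\rm(ii)} For $X_0$ and $n-1$ copies of $X$, we have $\limsup_nG/n\le\bar\theta+\gamma^*\delta\sup_{t>w_0}P(t)K(f(t))+o(\delta)$.
\end{lemma}

\begin{proof}
Fix an order, and let $G_j$ be the optimal value on its last $j$ items. Put $T_j=\max\{f(j/n),G_1/1,\dots,G_j/j\}$ and $d_j=T_j-f(j/n)$. A value $x$ followed by $j$ periods is worth at most $x+j\max\{x,T_j\}$, whatever the length of the commitment. If that value comes from a copy of $X$, then~\eqref{eq:f} gives
\begin{equation}\label{eq:rec}
G_{j+1}-(j+1)f\big(\tfrac{j+1}n\big)\le jd_j\Pr(X\le T_j)+c_j,\qquad c_j=(L+O(1))/n .
\end{equation}
Fix $t_1\in(w_0,1)$. We check in both cases that the $d_j$ are uniformly small and that
\begin{equation}\label{eq:rec2}
(j+1)d_{j+1}\le jd_j\Pr(X\le T_j)+c_j\qquad\text{for }j\ge j_1=\lceil t_1n\rceil .
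\end{equation}

In case (i), $G_j/j$ is non-decreasing~\cite[Section 4.2]{PV}. So~\eqref{eq:rec2} holds for all $j$, and $d_j=O(1/\sqrt n)$.

In case (ii), $d_{j+1}-d_j$ is at most $c_j/(j+1)$ at a copy of $X$, and at most $\delta K(0)$ at $X_0$. So $d_j\le\delta K(0)+o(1)$. At $X_0$, inequality~\eqref{eq:rec} holds with $c_j=j\delta K(f(j/n))+O(\sqrt n)$. For $j\ge j_1$ and small $\delta$, we have $(j+1)(T_j-f(\frac{j+1}n))\le jd_j-\Omega(1)$, because $f'$ is bounded below on $[t_1,1]$. On the other hand, $jd_j\Pr(X>T_j)=O(d_j)$. So~\eqref{eq:rec2} follows from~\eqref{eq:rec} for small $\delta$ and large $n$.

As $n\to\infty$ and $\max_kd_k\to0$, the product $\prod_{j<k<n}\Pr(X\le T_k)$ equals $\Sigma(j/n)+o(1)$, uniformly in $j\ge j_1$. Unrolling~\eqref{eq:rec2},
\[
G_n-n\bar\theta\le nd_n\le(\Sigma(t_1)+o(1))\,j_1d_{j_1}+\sum_{j_1\le j<n}(\Sigma(j/n)+o(1))\,c_j .
\]
These estimates are uniform in the order. Both claims follow from~\eqref{eq:Sigma} on letting $n\to\infty$, then $\delta\to0$, and then $t_1\downarrow w_0$.
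\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Take $n$ copies of $X$. A level $x$ with tail probability $p$ contributes $\sum_{k=1}^n(1-(1-p)^k)\ge n(1-m(np))$ to $E$. Levels above $\bar\theta$ contribute $nJ/2-O(1)$ in total. Truncating $\lambda$ at $L$ costs at most $n/L$ per level, on a set of levels of length $1+o(1)$. So~\eqref{eq:prophet} gives $E\ge n\bar\theta/\gamma^*-(1+o(1))\sqrt{\eps n}$. With Lemma~\ref{lem:dp}(i), this yields $\Gamma_n\le\gamma_n\le\gamma^*+(C+o(1))/\sqrt n$.
\end{proof}

\begin{remark}\rm
The identity $\Gamma_n=\gamma_n$ fails for $n=2$. Take one item equal to $1$ and one uniform on $\{0,4/3\}$, and add to each a bonus of mean $1/3$ that occurs with vanishing probability. Both orders earn $8/3$ in the limit and $E\to3$, so $\Gamma_2\le8/9$. For IID items, keeping the first item when it is in its top $30\%$ gives $\gamma_2\ge0.9$, since $1.7p+\min\{p,0.3\}\ge0.9(3p-p^2)$.
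\end{remark}

\subsection{Proof of Theorem~\ref{thm:sep}}

\begin{proof}[Proof of (i)]
Take $X_0$ and $n-1$ copies of $X$. If $\pi$ puts $X_0$ first, then $E_\pi/n\to\bar\theta/\gamma^*+\delta\int_1^{\bar\theta}q\,m(\lambda)$. By Lemma~\ref{lem:dp}(ii), it suffices to find $q$ with $\int_1^{\bar\theta}q\,m(\lambda)>\sup_tPK(f)$. Let $q=b$ on $[0,1]$ and $q(x)=\min\{b,(x-1)^{-3/2}\}$ on $(1,\bar\theta)$. By~\eqref{eq:asym}, $PK(f)\le2P/\sqrt{f-1}$ is bounded uniformly in $b$. Also $m(\lambda(x))=\Omega(\sqrt{x-1})$, so the integral tends to infinity with $b$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $q$ be Lipschitz. For small $\delta$, the function $\lambda-\delta q$ is non-increasing and non-negative, because $|\lambda'|$ is bounded below on $(1,\bar\theta)$. The instance consists of $X_0$ and $n-1$ items defined by~\eqref{eq:X} with $\lambda-\delta q$ in place of $\lambda$.

\medskip\noindent{\bf The prophet.}
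At a level $x<\bar\theta$, we have $Q(t)\to(1-t\delta q)e^{-t(\lambda-\delta q)}\le(1-t^2\delta^2q^2/2)e^{-t\lambda}$. By~\eqref{eq:g} and~\eqref{eq:prophet},
\begin{equation}\label{eq:calP}
\liminf_nE/n\ge\bar\theta/\gamma^*+\delta^2\mathcal P,\qquad\mathcal P=\frac12\int_{w_0}^1q(f)^2m''(u)f'\dd t .
\end{equation}

\noindent{\bf The decision-maker.}
Let $I_\delta=I-\delta K$, and consider
\[
f_0'=\Big(I_\delta(f_0)-\frac{f_0}t\Big)^+,\qquad f_1'=\Big(I_\delta(f_1)+\frac{f_0-2f_1+\delta K(f_0)}t\Big)^+ .
\]
The constants $f_0=f_1=1$ solve these equations for $t\le w_0(1-\delta K(1))$. Peano's theorem extends them to $C^1$ solutions on $[0,1]$. Both are non-decreasing, and $f_0\le f_1$, since $f_1'\ge f_0'$ wherever $f_1\le f_0$.

The first periods of all commitments pay $o(n)$ in total, so we ignore these payments. Say that the state is $1$ if $X_0$ is still to come and $0$ otherwise, and let the decision-maker always know it. We claim that her value with $j$ items left in state $k$ is at most $jf_k(j/n)+j\cdot o(1)$, and argue by induction on $j$. By the monotonicity just noted, a value $x$ followed by $j$ items in state $k$ is worth at most $j\max\{x,f_k(j/n)\}$, plus the inductive error. With $j+1$ items left in state $1$, the next item is $X_0$ with probability $1/(j+1)$. So, with $t=j/n$ and up to the same error, her value is at most
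\[
jf_1+\frac j{j+1}\big[f_0-f_1+\delta K(f_0)+tI_\delta(f_1)\big]\le jf_1+(tf_1)'=(j+1)f_1\big(\tfrac{j+1}n\big)+o(1).
\]
State $0$ is handled in the same way, using $tI_\delta(f_0)\le(tf_0)'$. Thus $\limsup_nG^{\rm ro}/n\le f_1(1)$.

\medskip\noindent{\bf Expansion in $\delta$.}
Put $A=f_0-f$, $B=f_1-f$ and $M=tB+(1-t)A$. Each right side above is non-increasing in its own unknown, so comparison with~\eqref{eq:f} gives $|A|'\le O(\delta)$ and $|B|'\le O(\delta+|A|)$. Hence $|A|,|B|=O(\delta(r+\delta))$ for $r\ge0$.

Let $\Lambda$ be a large constant and consider $r\ge\Lambda\delta$. By~\eqref{eq:asym}, $|A|,|B|\le(f-1)/2$ there. The arguments of both positive parts are then $f'+O(\delta)>0$. Moreover, the remainders $R_k=I(f_k)-I(f)+u(f_k-f)$ are $O(\delta^2/r)$. Using $P'=(u+1/t)P$, we find
\begin{align*}
(PA)'&=P\,[R_0-\delta K(f_0)],\\
(PM)'&=P\,[tR_1+(1-t)R_0+t\delta(K(f_0)-K(f_1))].
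\end{align*}
Both $PA$ and $PM$ are $O(\delta^3)$ at $r=\Lambda\delta$, and $(PM)'=O(\delta^2)$ uniformly. Let $H(t)=\int_{w_0}^tPK(f)$. Then $PA=-\delta H+O(\delta^2)$ and $PM=O(\delta^2)$. So for fixed $t\in(w_0,1)$ we have $A/\delta\to-H/P$ and $B/\delta\to(1-t)H/(tP)$, while $R_k=\frac12|\lambda'(f)|(f_k-f)^2+o(\delta^2)$. Integrating $(PM)'$, dominated convergence gives
\[
f_1(1)=\bar\theta+\gamma^*\delta^2(\mathcal G+o(1)),\qquad\mathcal G=\int_{w_0}^1\Big[q(f)H+\frac{1-t}{2t}\cdot\frac{|\lambda'(f)|H^2}P\Big]\dd t .
\]
In view of~\eqref{eq:calP}, it remains to find $q$ with $\mathcal G<\mathcal P$.

\medskip\noindent{\bf Choice of $q$.}
Since $H=O(r^2)$, both $\mathcal G$ and $\mathcal P$ are continuous under bounded almost everywhere convergence of $q$. So we may take $q$ to be the indicator of $[0,f(w_0+b))$, and afterwards approximate it by Lipschitz functions. Put $r=bx$ and let $b\to0$. By~\eqref{eq:asym}, $H/(ab^4)$ tends to $x^2/2-x^4/4$ for $x\le1$ and to $1/4$ for $x\ge1$, and it is $O(\min\{x^2,1\})$. Therefore $\mathcal P/(ab^5)\to\int_0^1x^4\dd x=1/5$, and
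\begin{align*}
\frac{\mathcal G}{ab^5}&\to\int_0^1\Big(\frac{x^2}2-\frac{x^4}4\Big)\dd x+\frac{1-w_0}{4w_0}\Big[\int_0^1\Big(\frac12-\frac{x^2}4\Big)^2\dd x+\int_1^\infty\frac{\mathrm dx}{16x^4}\Big]\\
&=\frac7{60}+\frac{1-w_0}{20w_0}.
\end{align*}
This is less than $1/5$ because $w_0>3/8$.
\end{proof}

\appendix
\section{Proofs Deferred from Section~\ref{sec:prelim}}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:sys}]
\emph{Bounds on $D$.} The upper bound follows from $m(u)\le1/u$. Jensen's inequality gives $m\ge e^{-u/2}$, so $um=1-e^{-u}\ge1-m^2$. Hence $uy+m\ge y/m+(1-y)m\ge2\sqrt{y(1-y)}$. The remaining inequality holds for all $y\le16/25$.

\emph{Existence.} Given a continuous $w:[0,1/2]\to[1/4,1]$, put $z(y)=\int_0^y1/w\ge y$. Then $z+D\ge2\sqrt y$. So the function $1-\int_y^{1/2}1/(z+D)$ takes values in $[1-1/\sqrt2,1]\subset[1/4,1]$ and has derivative at most $1/(2\sqrt y)$. This defines a continuous compact map, and Schauder's theorem gives a solution of~\eqref{eq:sys}. The same bounds hold for every solution with $w>0$.

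\emph{Uniqueness.} Take two solutions. If $w(0)>\tilde w(0)$, then as long as $w>\tilde w$ we have $z\le\tilde z$ and $w'\ge\tilde w'$. This contradicts $w(1/2)=\tilde w(1/2)$. If $w(0)=\tilde w(0)$, then $|w'-\tilde w'|\le|z-\tilde z|/(4y)\le4\max_{[0,y]}|w-\tilde w|$, and Gr\"onwall's inequality gives $w=\tilde w$.

System~\eqref{eq:adj} is the linear equation $\theta'(y)=P(y)^{-2}\int_0^y\theta/w^2$. Its right side is at most $4\max_{[0,y]}|\theta|$ in absolute value. Picard iteration gives a unique solution, with $\theta\ge1$ and $0\le\omega=O(y)$.

\emph{The bound on $\eps$.} From~\eqref{eq:sys}, $(P/w)'=D'/w$ and $(Pw)'=2+wD'$. Integrating over $[0,1/2]$ gives $1+\eps=\int D'/w$ and $\eps=\int wD'$. By Cauchy--Schwarz, $\eps(1+\eps)\ge(\int D')^2=1$. Equivalently, $\gamma^*\le(\sqrt5-1)/2$, which is the bound of~\cite{APS}.

\emph{The bound on $w_0$.} Suppose $w_0\le3/8$. Then $w\le3/8+\sqrt y$. With $r=\sqrt y$, Cauchy--Schwarz gives $z\ge y^2/\int_0^yw\ge24r^2/(9+16r)$. Hence
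\[
\frac58\le1-w_0=\int_0^{1/2}\frac{\mathrm dy}P\le\int_0^{1/\sqrt2}\Big(\sqrt{1-r^2}+\frac{12r}{9+16r}\Big)^{-1}\dd r .
\]
The integrand is convex, being the reciprocal of a positive concave function. At $r=0,\,0.2,\,0.5,\,1/\sqrt2$ it is at most $1,\,0.86,\,0.83,\,0.89$, respectively. The trapezoid rule therefore bounds the integral by $0.62<5/8$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cross}]
For $u\ge0$, the function $\ln Q(t)+ut$ is concave and vanishes at $0$. So there is $t_0\in[0,1]$ with $Q\ge e^{-ut}$ before $t_0$ and $Q\le e^{-ut}$ after it. Hence
\[
\int_0^1(t_0-t)(Q(t)-e^{-ut})\dd t\ge0,
\]
which gives (i). For (ii), choose $u$ with $h(u)=\phi$. Unless $Q\equiv e^{-ut}$, the difference $Q-e^{-ut}$ changes sign, so $0<t_0<1$. In either case $\int_0^1Q\ge m(u)$ and $Q(1)\le e^{-u}$. Thus $\Delta\ge2m(u)-e^{-u}=D(\phi)$.
\end{proof}

\end{document}
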